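\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\rd}{\,\mathrm{d}}
\DeclareMathOperator{\mdiv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[The Ericksen--Leslie system with large measurable directors]{Global well-posedness of the general Ericksen--Leslie system in three dimensions for large measurable directors}
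\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Ericksen--Leslie system in $\R^3$ with the constraint $|d|=1$, the full Leslie stress, and an Oseen--Frank energy with nearly equal constants. When the Newtonian viscosity exceeds a threshold, we construct a global smooth solution for every measurable initial director that makes a uniformly acute angle with a field of small mean oscillation. The threshold is independent of the energy and of all derivatives of the director, which may jump and may cover the whole sphere. The initial velocity may be that of any global Navier--Stokes flow whose total turning effect is smaller than the angular margin. The solution is unique in its class and depends Lipschitz continuously on the initial director in $L^\infty$. The system has no maximum principle. In its place we use a scale-invariant potential estimate that controls the angle and the elastic stress together.
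\end{abstract}
\maketitle

\section{Introduction}

In the theory of Ericksen \cite{Eri} and Leslie \cite{Les}, a nematic liquid crystal is described by a solenoidal velocity $u$ and a director $d$ of unit length. In three dimensions the energy is supercritical, and little is known about large directors. For the simplified system of Lin \cite{Lin}, Lin and Wang \cite{LW} constructed global weak solutions when the initial director lies in a hemisphere. Brandt and Nguyen \cite{BN} recently extended this result to a fluid containing a rigid body. Both works rest on a maximum principle for one component of $d$.

Two questions remain. The first is whether large directors of this kind give rise to a well-posed problem with smooth solutions. The second is whether any large-data theory survives for the original equations. There the flow rotates the director and the elastic energy is anisotropic, and each of these effects destroys the maximum principle.

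We answer both questions in the whole space, for large Newtonian viscosity and small elastic anisotropy. Our main result, Theorem~\ref{thm:main}, gives global existence, smoothness, uniqueness and Lipschitz dependence on the director. The initial director $d_0$ is only assumed to be measurable and to satisfy a positive lower bound for $d_0\cdot a_0$, where $a_0$ is small in $\BMO$. A constant $a_0$ corresponds to a compact subset of an open hemisphere. One viscosity threshold serves for all such directors. In Corollary~\ref{cor:main} we deduce an explicit condition on the velocity, a reduction of the simplified system to the Navier--Stokes equations, and the existence of large self-similar solutions. For data of finite energy we obtain global weak solutions of the general system, with the elastic stress in divergence form.

The proof is built on the scalar $z=d\cdot a$, where $a$ is obtained from $a_0$ by advection and diffusion. As long as $z$ is bounded below, its equation has a source comparable to $|\nabla d|^2$. Since $z\le1$, the parabolic potential of $|\nabla d|^2$ is then bounded on all scales. This bound controls the velocity generated by the elastic stress. The terms that violate the maximum principle are divergences of small fields, plus terms that the source absorbs, so the lower bound for $z$ is recovered.

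We recall some earlier work. For the Ginzburg--Landau relaxation, global classical solutions at large viscosity are due to Lin and Liu \cite{LL} and, with Leslie stress, to Wu, Xu and Liu \cite{WXL}. Their thresholds depend on Sobolev norms of the data and on the relaxation parameter. For the constrained simplified system, Wang \cite{Wang} treated small data in $\BMO^{-1}\times\BMO$. Li, Mei and Zhang \cite{LMZ} allow large velocities in an inhomogeneous model with $\nabla d_0$ small in $L^3$. Local and small-data results with Leslie stress or Oseen--Frank energy are in \cite{WZZ,HM,HLW}, and with a rigid body in \cite{BBHR}. In two dimensions an angle condition gives global regularity of the simplified system \cite{LLZ}. In three dimensions general directors can blow up \cite{HLLW}. We know of no earlier global well-posedness result for the constrained three-dimensional system with Leslie stress and large directors.

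Several tools are borrowed. The harmonic map heat flow into convex balls goes back to Jost \cite{Jost}, and our gradient estimate uses a quotient of the type found in Choi \cite{Choi}. The function that measures the distance between two directors is due to J\"ager and Kaul \cite{JK} and Kendall \cite{Ken}. The velocity norm is that of Koch and Tataru \cite{KT}, which was used for sphere-valued maps in \cite{KL,Wang}.

Our result has clear limits. Unlike \cite{LW,BN}, it requires large viscosity and does not treat boundaries. It also does not settle the existence of weak solutions for arbitrary directors. The strict angle condition cannot be relaxed to a closed hemisphere, see Remark~\ref{rem:sharp}.

Section~\ref{sec:problem} contains the model, the main results and two linear lemmas. The a priori estimates are derived in Section~\ref{sec:apriori}, and Lipschitz dependence is shown in Section~\ref{sec:stab}. In Section~\ref{sec:cont} we continue smooth solutions for all time and pass to measurable data. The linear lemmas and local existence are proved in Appendix~\ref{sec:aux}.

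\section{Statement of the problem and main results}\label{sec:problem}

We write $\|\cdot\|$ for the supremum norm on $\R^3$, using the operator norm for matrices, and $\|\cdot\|_s$ for the norm of the H\"older space $C^s_b(\R^3)$. The Leray projection is $\bP$, and $(\nabla u)_{ij}=\partial_ju_i$. A function on $(0,T)\times\R^3$ is called \emph{smooth} if it and all its derivatives are bounded on $I\times\R^3$ for each compact $I\subset(0,T)$. Throughout,
\[
 \chi(x):=(1+|x|^2)^{-2}.
\]

\subsection{The Ericksen--Leslie model}

The Oseen--Frank density with Frank constants $1+\kappa_i$ is, up to a null Lagrangian,
\[
 W=\tfrac12|\nabla d|^2+\tfrac{\kappa_1}2(\mdiv d)^2+\tfrac{\kappa_2}2(d\cdot\curl d)^2+\tfrac{\kappa_3}2|d\times\curl d|^2 .
\]
Put $\kappa:=\max_i|\kappa_i|$, $h:=\mdiv W_{\nabla d}-W_d$ and $\Pi_d:=I-d\otimes d$. Let $D$ and $\Omega$ be the symmetric and skew parts of $\nabla u$, and set $M(\nabla u):=\mu_1\Omega+\mu_2D$. We consider
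\begin{equation}\label{eq:EL}
\left\{
\begin{aligned}
 \partial_tu-\nu\Delta u&=\bP\mdiv\bigl(\sigma^L-(\nabla d)^\top W_{\nabla d}-u\otimes u\bigr), &\mdiv u&=0,\\
 \partial_td+(u\cdot\nabla)d&=\Pi_d\bigl(h+M(\nabla u)d\bigr), &|d|&=1,
\end{aligned}
\right.
\end{equation}
where, with $N:=\Pi_d(h+\mu_2Dd)$,
\[
 \sigma^L=\alpha_1(d\cdot Dd)\,d\otimes d+\alpha_2N\otimes d+\alpha_3d\otimes N+\alpha_5Dd\otimes d+\alpha_6d\otimes Dd .
\]
For $\mu_1=1$, the field $N$ is the corotational derivative of $d$, and \eqref{eq:EL} is the general Ericksen--Leslie system with $\gamma_1=1$, $\gamma_2=-\mu_2$ and $\alpha_4=2\nu$. If all the displayed $\alpha_i,\mu_i,\kappa_i$ vanish, it is the simplified system. The numbers $\alpha_1,\alpha_2,\alpha_3,\alpha_5,\alpha_6,\mu_1,\mu_2$ are arbitrary and fixed. We always assume $\nu\ge2$ and $\kappa\le1$. The system is invariant under
\begin{equation}\label{eq:scaling}
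 (u,d)\longmapsto\bigl(\lambda u(\lambda^2t,\lambda x),\,d(\lambda^2t,\lambda x)\bigr).
\end{equation}

\subsection{The Newtonian flow and the norms}

Let $V\in C([0,\infty);H^1(\R^3))$ be a global strong solution of the Navier--Stokes equations with unit viscosity and datum $v_0$. There is a constant $A$ such that
\begin{equation}\label{eq:V}
 \|\nabla^kV(t)\|\le A\,t^{-(k+1)/2}\omega(t)\quad(0\le k\le3),\qquad \omega(t):=\min\{t^{1/4},t^{-1/4}\}.
\end{equation}
This follows from Agmon's inequality and the classical smoothing and decay bounds $\|\nabla^jV(t)\|_{L^2}\lesssim\min\{t^{-(j-1)/2},t^{-j/2}\}$, $j\ge1$. If $\|v_0\|_{H^1}$ is below an absolute constant, then $V$ exists globally and $A\lesssim\|v_0\|_{H^1}$. For this theory see \cite{Kato,LR}. We set
\[
 U(t,x):=\nu V(\nu t,x),\qquad \cL:=\partial_t+U\cdot\nabla-\Delta,\qquad \Theta:=\int_0^\infty\|M(\nabla V(t))\|\rd t .
\]
Then $U$ solves the Navier--Stokes equations with viscosity $\nu$, and
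\begin{equation}\label{eq:U}
\begin{gathered}
 \|\nabla^kU(t)\|\le A\nu^{(1-k)/2}t^{-(k+1)/2}\omega(\nu t),\qquad \int_0^t\|U\|\rd s\le2A\sqrt{\nu t},\\
 \int_0^\infty\|\nabla U\|\rd t\le8A,\qquad\int_0^\infty\|M(\nabla U)\|\rd t=\Theta .
\end{gathered}
\end{equation}
Given a measurable $a_0\colon\R^3\to\R^3$ with $|a_0|\le1$, we denote by $a$ the bounded solution of $\cL a=0$ with datum $a_0$. It satisfies $|a|\le1$.

For functions on $(0,T)\times\R^3$, where $0<T\le\infty$, define
\[
 [f]_s:=\sup_{0<t<T}\sqrt t\,\|f(t,\sqrt t\,\cdot)\|_s,\qquad
 \cC(f):=\sup_{x,r}\,r^{-3}\int_0^{\min\{T,r^2/\nu\}}\!\!\int_{B_r(x)}|f|,
\]
\[
 \|f\|_Y:=\sup_{0<t<T}t\|f(t)\|+\cC(f),\qquad \|f\|_X:=\bigl\||f|^2\bigr\|_Y^{1/2}.
\]
Thus $[f]_0=\sup_t\sqrt t\|f(t)\|\le\|f\|_X$ and $\|f_1f_2\|_Y\le\|f_1\|_X\|f_2\|_X$.

\subsection{Regular solutions and statements of the main results}

\begin{defn}
A \emph{regular solution} on $(0,T)$ with data $(u_0,d_0)$ is a smooth solution of \eqref{eq:EL} such that $[u]_{5/2}+[\nabla d]_{5/2}<\infty$ and, as $t\to0$, $u(t)\to u_0$ in $\mathcal S'$ and $d(t)\to d_0$ in $L^1_{\rm loc}$. It is \emph{global} if $T=\infty$.
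\end{defn}

The energy and the dissipation density are
\[
 \mathcal E:=\int_{\R^3}\bigl(\tfrac12|u|^2+W\bigr)\rd x,\qquad
 \mathcal D:=\nu|\nabla u|^2+\sigma^L:\nabla u+\Pi_dh\cdot\bigl(\Pi_dh+M(\nabla u)d\bigr).
\]
By Young's inequality, $\mathcal D\ge\frac\nu2|\nabla u|^2+\frac12|\Pi_dh|^2$ for large $\nu$.

\begin{thm}\label{thm:main}
Let $m\in(0,1]$ and $A\ge0$. There are $\nu_0,\eps_0,K,C_0>0$, depending only on $m$, $A$ and the fixed coefficients $\alpha_i,\mu_i$, with the following property. Assume \eqref{eq:V} and
\[
 \nu\ge\nu_0,\qquad\kappa\le\eps_0,\qquad|a_0|\le1,\qquad[a_0]_{\BMO}\le\eps_0 .
\]
Let $u_0=\nu v_0$, and let $d_0\colon\R^3\to\bS^2$ be any measurable map with
\begin{equation}\label{eq:angle}
 d_0\cdot a_0\ge m+\Theta\quad\text{a.e.}
\end{equation}
\begin{enumerate}[\rm(i)]
\item There is a global regular solution with data $(u_0,d_0)$ that satisfies
\begin{equation}\label{eq:bounds}
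 d\cdot a\ge\frac m2,\qquad\|\nabla d(t)\|\le\frac K{\sqrt t},\qquad\|u-U\|_X\le\frac{C_0}{\sqrt\nu}.
\end{equation}
\item It is the only global regular solution with these data that satisfies \eqref{eq:bounds}. If $d_0'$ also satisfies \eqref{eq:angle} and $(u',d')$ is the corresponding solution, then
\[
 \sup_{t>0}\|d(t)-d'(t)\|+\|\nabla d-\nabla d'\|_X+\sqrt\nu\,\|u-u'\|_X\le C_0\|d_0-d_0'\|_{L^\infty}.
\]
\item If $\nabla d_0\in L^2$, then $\mathcal E(t)+\int_0^t\int_{\R^3}\mathcal D\le\mathcal E(0)$ for all $t>0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
Let $m\in(0,1]$. Below, $d_0$ is any measurable map into $\bS^2$ with $d_0\cdot e_3\ge m$, and no constant depends on $d_0$.
\begin{enumerate}[\rm(i)]
\item There are $\nu_0,\eps_0>0$, depending only on $m,\alpha_i,\mu_i$, such that \eqref{eq:EL} has a global regular solution whenever $\nu\ge\nu_0$, $\kappa\le\eps_0$, and $u_0\in H^1$ is solenoidal with
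\[
 \|u_0\|_{L^2}\|\nabla u_0\|_{L^2}\le\eps_0\nu^2 .
\]
\item If moreover $u_0=0$ and $d_0$ is homogeneous of degree zero, this solution is invariant under \eqref{eq:scaling}.
\item Let $v_0\in H^1$, of any size, generate a global strong Navier--Stokes flow. Then the simplified system has a global regular solution with data $(\nu v_0,d_0)$ for all $\nu\ge\nu_0(v_0,m)$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $a_0=e_3$, so that $a=e_3$. For (i), use \eqref{eq:scaling} to arrange that $v_0=u_0/\nu$ satisfies $\|v_0\|_{L^2}=\|\nabla v_0\|_{L^2}\le\sqrt{\eps_0}$. For small $\eps_0$ we have $A\le1$ and $\Theta\le m/2$, so Theorem~\ref{thm:main} applies with $m/2$. If $V=0$, the bounds \eqref{eq:bounds} are invariant under \eqref{eq:scaling}, and (ii) follows from uniqueness. In (iii) we have $M=0$, hence $\Theta=0$.
\end{proof}

\begin{rem}\label{rem:sharp}
The theorem fails for $m=0$ at every viscosity, already for the simplified system with $u_0=0$ and $a_0=e_3$. The stationary solution $d=(\cos x_1,\sin x_1,0)$, $u=0$, does not decay. Uniqueness fails as well. For $\vartheta=\frac\pi2\operatorname{erf}(x_1/2\sqrt t)$ and each unit vector $n\perp e_1$ with $n_3\ge0$, the pair $u=0$, $d=e_1\sin\vartheta+n\cos\vartheta$ is a regular solution with $d_0=\operatorname{sgn}(x_1)e_1$. Note also that the simplified system with a constant director is the Navier--Stokes system, which explains the hypothesis on $v_0$.
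\end{rem}

From now on, $C$ denotes constants that depend only on $m,A,\alpha_i,\mu_i$. They never depend on $\nu$, $\kappa$, $T$, $a_0$ or $d_0$, unless a subscript says otherwise.

\subsection{Linear estimates}

Let $S_{s,t}$ be the solution operator of $\cL$ from time $s$ to time $t$. It preserves positivity and constants. We put
\[
 \cI f(t):=\int_0^tS_{s,t}f(s)\rd s,\qquad\cK(f):=\sup_{0<t<T}\bigl\|\cI|f|(t)\bigr\|,\qquad\|f\|_Z:=[f]_0+\cK(|f|^2)^{1/2}.
\]
Then $\cK(f_1f_2)\le\|f_1\|_Z\|f_2\|_Z$ and $\cK(f)\le\int_0^T\|f(t)\|\rd t$. The next two lemmas are proved in Appendix~\ref{sec:aux}. Their constants are uniform in $\nu$, although the drift $U$ has size $\sqrt{\nu/t}$.

\begin{lem}\label{lem:heat}
\begin{enumerate}[\rm(i)]
\item $\|f\|_X\le C\|f\|_Z$ and $\|f\|_Z\le C(\log\nu)^{1/2}\|f\|_X$.
\item Let $q,F$ be smooth, with $q$ bounded and $q(t)\to q_0$ in $L^1_{\rm loc}$ as $t\to0$. If $\cL q+\phi\le\mdiv F+f$ with $\phi\ge0$, then
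\[
 q+\cI\phi\le\operatorname{ess\,sup}q_0+C[F]_0+\cK(f).
\]
\item For smooth $q$ we have $[\nabla q]_{5/2}\le C\sup_t\|q(t)\|+C[\sqrt t\,\cL q]_{3/2}$.
\item $\|\nabla a\|_Z\le C[a_0]_{\BMO}$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:stokes}
Let $w,H,G$ be smooth, with $[w]_0<\infty$, $w(t)\to0$ in $\mathcal S'$ as $t\to0$, and
\begin{equation}\label{eq:w}
 \partial_tw-\nu\Delta w+\bP\mdiv(U\otimes w+w\otimes U)=\bP\mdiv(H+\mdiv G).
\end{equation}
Assume that $R:=\|H\|_Y+\|G\|_X+[G]_1$ is finite. Then:
\begin{enumerate}[\rm(i)]
\item $\|w\|_X\le C\nu^{-1/2}R$.
\item For $t<\min\{T,1/\nu\}$,
\[
 \int_0^t\!\!\int\chi|w|^2\le\frac C\nu\int_0^t\!\!\int\chi\bigl(R|H|+R|U||w|+|G|^2\bigr).
\]
\item $[w]_{5/2}\le C[w]_{3/2}+C\nu^{-1/2}[\sqrt t\,(H+\mdiv G)]_{3/2}$.
\end{enumerate}
\end{lem}

\section{A priori estimates}\label{sec:apriori}

\subsection{Structure of the equations}

Set
\[
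 \theta:=m/5,\qquad\delta:=\kappa+[a_0]_{\BMO}+\nu^{-1/5}.
\]
The phrase ``for small $\delta$'' refers to a bound depending only on $m,A,\alpha_i,\mu_i$. For a regular solution with $u_0=\nu v_0$ we write
\[
 w:=u-U,\qquad g:=|\nabla d|,\qquad z:=d\cdot a,\qquad v:=(w,\nabla d),\qquad b:=(w,\kappa\nabla d).
\]
The symbol $c(d)$ stands for tensors that are polynomial in $d$, with coefficients bounded in terms of $\alpha_i,\mu_i$. Juxtaposition denotes contraction.

We have $h=\Delta d+\kappa\bigl(c(d)\nabla^2d+c(d)\nabla d\nabla d\bigr)$ and $\Pi_d\Delta d=\Delta d+g^2d$. The stress $\sigma^L$ is linear in $\nabla u$ and $h$. By the product rule, a term $c(d)\nabla\phi$ has the form $\mdiv(c(d)\phi)+c(d)\phi\nabla d$. Hence the director equation reads
\begin{equation}\label{eq:d}
\begin{gathered}
 \cL d=g^2d+E,\qquad E=E_U+\mdiv F+f,\\
 E_U=\Pi_dM(\nabla U)d,\qquad F=c(d)b,\qquad f=c(d)b\nabla d,
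\end{gathered}
\end{equation}
and $w$ solves \eqref{eq:w} with
\begin{equation}\label{eq:HG}
 H=c(d)\nabla U+c(d)vv,\qquad G=c(d)v .
\end{equation}

By \eqref{eq:U}, there is $L\ge1$, depending only on $A$ and $\mu_i$, such that
\begin{equation}\label{eq:L}
 t|\nabla U|\le L,\qquad t|E_U|\le L-1,\qquad t|\nabla E_U|\le(L-1)(g+t^{-1/2}).
\end{equation}
We fix $K:=3\sqrt L/\theta^2$. The bootstrap hypothesis on $(0,T)$ is
\begin{equation}\label{eq:boot}
 z\ge2\theta,\qquad[\nabla d]_0\le2K,\qquad\|w\|_X\le\nu^{-1/4}.
\end{equation}
By Lemma~\ref{lem:heat}(i) and (iv), it implies
\begin{equation}\label{eq:small}
 [b]_0+\|w\|_Z+\|\nabla a\|_Z\le C\delta .
\end{equation}
For a second solution $(u',d')$ with the same $V$ and $a_0$, we write $e:=d-d'$ and $\varrho:=\sup_t\|e(t)\|$. Other differences carry a tilde, as in $\tilde w=w-w'$.

\subsection{Higher derivatives}

\begin{lem}\label{lem:high}
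For small $\delta$, a regular solution satisfying \eqref{eq:boot} obeys
\[
 [v]_{5/2}\le C,\qquad[b]_2\le C\delta^{1/5}.
\]
Two such solutions obey $[\tilde v]_{5/2}\le C(\varrho+[\tilde w]_0)$.
\end{lem}

\begin{proof}
Let $\Lambda:=1+[v]_{5/2}<\infty$. We use the standard inequalities
\[
 \|f_1f_2\|_{3/2}\le C\bigl(\|f_1\|\|f_2\|_{3/2}+\|f_1\|_{3/2}\|f_2\|\bigr),\qquad[\phi]_s\le C[\phi]_0^{1-2s/5}[\phi]_{5/2}^{2s/5}.
\]
Since $[v]_0\le C$, we have $[v]_s\le C\Lambda^{2s/5}$ and $\|c(d)(t,\sqrt t\,\cdot)\|_{3/2}\le C\Lambda^{1/5}$. Therefore, for $\phi\in\{v,b\}$,
\[
 [\sqrt t\,c(d)vv]_{3/2}+[\sqrt t\,c(d)\nabla U]_{3/2}\le C\Lambda^{3/5},\qquad[\sqrt t\,c(d)\nabla\phi]_{3/2}\le C[\phi]_{5/2}+C\Lambda^{3/5}.
\]
Lemma~\ref{lem:stokes}(iii) and Lemma~\ref{lem:heat}(iii) now give
\[
 [w]_{5/2}\le C\nu^{-1/2}\Lambda+C\Lambda^{3/5},\qquad[\nabla d]_{5/2}\le C[w]_{5/2}+C\kappa\Lambda+C\Lambda^{3/5}.
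\]
Here we used that part (iii) of Lemma~\ref{lem:stokes} does not need $R<\infty$, as its proof shows. Thus $\Lambda\le C\delta\Lambda+C\Lambda^{3/5}$, and $\Lambda\le C$. The bound for $[b]_2$ follows from \eqref{eq:small} by interpolation.

For two solutions, subtract the equations. Each resulting term contains a factor $e$, $\tilde v$ or $\nabla\tilde v$, and the other factors are now bounded in the scaled $C^{3/2}$-norm. The same two lemmas give
\begin{align*}
 [\tilde w]_{5/2}&\le C\nu^{-1/2}[\tilde v]_{5/2}+C(\varrho+[\tilde v]_{3/2}),\\
 [\nabla e]_{5/2}&\le C[\tilde w]_{5/2}+C\kappa[\tilde v]_{5/2}+C(\varrho+[\tilde v]_{3/2}).
\end{align*}
The claim follows by absorption, because $[\tilde v]_{3/2}\le\eta[\tilde v]_{5/2}+C_\eta(\varrho+[\tilde w]_0)$ for every $\eta>0$.
\end{proof}

\subsection{Improving the bootstrap hypothesis}

The next proposition replaces both the maximum principle and the energy inequality.

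\begin{prop}\label{prop:angle}
Let $d_0\cdot a_0\ge4\theta+\Theta$. For small $\delta$, a regular solution satisfying \eqref{eq:boot} obeys
\[
 z\ge3\theta,\qquad\|\nabla d\|_Z\le C,\qquad\|w\|_X\le C\nu^{-1/2}.
\]
\end{prop}

\begin{proof}
From \eqref{eq:d} and $\cL a=0$ we get
\[
 \cL z=g^2z+a\cdot E_U+\mdiv(a\cdot F)-\nabla a:F+a\cdot f-2\nabla a:\nabla d .
\]
The last three terms are bounded in absolute value by
\[
 C(|b|+|\nabla a|)(g+|\nabla a|)\le(\tfrac\theta2+C\kappa)g^2+C\bigl(|w|^2+|\nabla a|^2\bigr).
\]
Since $z\ge2\theta$ and $|a\cdot E_U|\le\|M(\nabla U)\|$, it follows for small $\delta$ that
\[
 \cL(-z)+\theta g^2\le-\mdiv(a\cdot F)+\|M(\nabla U)\|+C\bigl(|w|^2+|\nabla a|^2\bigr).
\]
We apply Lemma~\ref{lem:heat}(ii). By \eqref{eq:U} the term $\|M(\nabla U)\|$ contributes at most $\Theta$, and by \eqref{eq:small} the other terms contribute at most $C\delta$. Hence
\begin{equation}\label{eq:key}
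 1\ge z\ge4\theta-C\delta+\theta\,\cI(g^2).
\end{equation}
For small $\delta$ this gives $z\ge3\theta$ and $\cK(g^2)\le1/\theta$. Thus $\|\nabla d\|_Z\le C$, and $\|v\|_X\le C$ by Lemma~\ref{lem:heat}(i).

By \eqref{eq:U} we also have $\|\nabla U\|_Y\le C$. Together with Lemma~\ref{lem:high}, this shows that the fields \eqref{eq:HG} satisfy $R\le C$. Lemma~\ref{lem:stokes}(i) gives the bound for $w$.
\end{proof}

\begin{prop}\label{prop:grad}
For small $\delta$, a regular solution that satisfies \eqref{eq:boot} and has $\nabla d$ bounded near $t=0$ obeys $[\nabla d]_0\le K$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:high} and \eqref{eq:small},
\[
 t|E-E_U|+t^{3/2}|\nabla(E-E_U)|+2tg|\nabla a|\le C\delta^{1/5}\le1 .
\]
With \eqref{eq:L} this gives
\[
 t\bigl(|E|+2g|\nabla a|\bigr)\le L,\qquad t|\nabla E|\le L(g+t^{-1/2}).
\]
Differentiate \eqref{eq:d}, and use $d\cdot\partial_id=0$ and $|\nabla g|\le|\nabla^2d|$. Where $g>0$ we obtain
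\[
 \cL g\le g^3+|\nabla U|g+|\nabla E| .
\]
The function $y:=z-\theta$ takes values in $[\theta,1]$ and satisfies $\cL y\ge g^2y+\theta g^2-L/t$.

Let $Q:=\sqrt t\,g/y$. On the set $\{Q>K\}$ we have $tg^2\ge\theta^2K^2=9L/\theta^2\ge1$, and therefore
\begin{align*}
 \cL Q-2\nabla\log y\cdot\nabla Q&=Q\Bigl(\frac1{2t}+\frac{\cL g}g-\frac{\cL y}y\Bigr)\\
 &\le\frac Qt\Bigl(\frac12+3L+\frac L\theta-\theta tg^2\Bigr)\le0 .
\end{align*}
The function $Q$ is bounded and tends to zero uniformly as $t\to0$. The drift is bounded on compact time intervals. The maximum principle for this scalar inequality gives $Q\le K$, and so $\sqrt t\,g\le K$.
\end{proof}

\section{Lipschitz dependence and uniqueness}\label{sec:stab}

Gr\"onwall's lemma is of no use here, because the coefficient $g^2\sim K^2/t$ is neither small nor integrable. We use convexity instead.

\subsection{Two convex functions}

Let $d,d'$ be unit fields and $g':=|\nabla d'|$. For a function $\Psi(d,d')$ put
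\[
 \cQ\Psi:=g^2\,\Psi_d\cdot d+g'^2\,\Psi_{d'}\cdot d'-\sum_iD^2\Psi\bigl[\partial_i(d,d'),\partial_i(d,d')\bigr].
\]
This is the value that the chain rule assigns to $\cL\Psi$ when $E=E'=0$. In particular, $\cQ$ obeys the same product and chain rules as $\cL$. The following computation is a form of those in \cite{JK,Ken}.

\begin{lem}\label{lem:convex}
Let $a$ and $\bar d$ be constant vectors with $|a|\le1=|\bar d|$. Suppose that $y:=d\cdot a-\theta\ge\theta$ and $y':=d'\cdot a-\theta\ge\theta$. For an integer $p\ge\theta^{-3}$, set
\[
 \Phi:=\frac{|d-\bar d|^2}y,\qquad\Psi:=\Bigl(\frac{|d-d'|^2}{yy'}\Bigr)^p.
\]
Then $\cQ\Phi\le-\theta^3g^2/4$ and $\cQ\Psi\le0$.
\end{lem}

\begin{proof}
Let $\beta:=\nabla\log y$, so that $|\beta|\le g/\theta$. We have $\cQ y=g^2(y+\theta)$ and, with $\ell:=|d-\bar d|$, also $\cQ\ell^2=g^2\ell^2-2g^2$. Hence
\[
 y\,\cQ\Phi\le-2(g-\ell|\beta|)^2-\theta\ell^2g^2 .
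\]
If $\ell\le\theta/2$, the first term is at most $-g^2/2$. Otherwise the second is at most $-\theta^3g^2/4$. Since $y\le1$, this proves the first claim.

Where $e=d-d'$ vanishes, so does $\cQ\Psi$. Elsewhere let $\psi:=|e|^2/(yy')$ and $\xi:=\nabla\log\psi$, so that $\nabla\log|e|^2=\xi+\beta+\beta'$. From $\cQ|e|^2=(g^2+g'^2)|e|^2-2|\nabla e|^2$ we obtain
\[
 \cQ\log|e|^2\le g^2+g'^2+\tfrac12|\xi+\beta+\beta'|^2 .
\]
Moreover $\cQ\log y\ge(1+\theta)g^2+|\beta|^2$, and likewise for $y'$. Consequently,
\[
 \cQ\log\psi\le-\theta(g^2+g'^2)+\tfrac12|\xi|^2+\frac{|\xi|(g+g')}\theta\le\Bigl(\frac12+\frac1{2\theta^3}\Bigr)|\xi|^2\le p|\xi|^2 .
\]
Thus $\cQ\psi^p=p\psi^p\bigl(\cQ\log\psi-p|\xi|^2\bigr)\le0$.
\end{proof}

\subsection{The stability estimate}

\begin{prop}\label{prop:stab}
Let two regular solutions with the same $V$ and $a_0$ satisfy the hypotheses of Proposition~\ref{prop:angle}. For small $\delta$,
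\[
 \varrho+\|\nabla e\|_Z+\sqrt\nu\,\|\tilde w\|_X\le C\varrho_0,\qquad\varrho_0:=\|d_0-d_0'\|_{L^\infty}.
\]
\end{prop}

\begin{proof}
Put $n:=\varrho+\|\nabla e\|_Z$. This is finite by Proposition~\ref{prop:angle}, and $\varrho_0\le\varrho$.

\emph{Step 1: the velocity.} The difference $\tilde w$ solves \eqref{eq:w} with $\tilde H$ and $\tilde G$. By Lemma~\ref{lem:high} and Proposition~\ref{prop:angle},
\[
 \|\tilde H\|_Y+\|\tilde G\|_X+[\tilde G]_1\le C\bigl(n+\|\tilde w\|_X\bigr).
\]
Lemma~\ref{lem:stokes}(i) and absorption give
\begin{equation}\label{eq:wdiff}
 \|\tilde w\|_X\le C\nu^{-1/2}n .
\end{equation}
By Lemma~\ref{lem:heat}(i), $\|\tilde b\|_Z\le C\delta n$. Since also $\|b\|_Z+\|b'\|_Z\le C\delta$, we obtain
\begin{equation}\label{eq:Fdiff}
 \|F'\|_Z+\cK(f')\le C\delta,\qquad\|\tilde F\|_Z+\cK(\tilde f)\le C\delta n .
\end{equation}

\emph{Step 2: the gradient.} By \eqref{eq:d},
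\[
 \cL|e|^2+2|\nabla e|^2\le\bigl(g^2+g'^2+C|\nabla U|\bigr)\varrho^2+2\mdiv(e\cdot\tilde F)+2|\nabla e||\tilde F|+2\varrho|\tilde f| .
\]
Lemma~\ref{lem:heat}(ii) and \eqref{eq:Fdiff} give $\cK(|\nabla e|^2)\le C\varrho^2+C\delta n^2$. Lemma~\ref{lem:high} and \eqref{eq:wdiff} give $[\nabla e]_0\le C\varrho+C\delta n$. For small $\delta$ it follows that
\begin{equation}\label{eq:n}
 n\le C\varrho .
\end{equation}

\emph{Step 3: the supremum.} Take $p:=\lceil\theta^{-3}\rceil$, and evaluate $\Psi$ from Lemma~\ref{lem:convex} with the field $a(t,x)$. Then $|e|^{2p}\le\Psi\le C|e|^{2p}$. Set
\[
 \Psi_1:=\Psi_d,\qquad\Psi_2:=\Psi_d+\Psi_{d'}=-p\Psi\Bigl(\frac1y+\frac1{y'}\Bigr)a,\qquad j:=|\nabla e|+|e|\bigl(g+g'+|\nabla a|\bigr).
\]
By \eqref{eq:n} we have $\|j\|_Z\le C\varrho$, and direct differentiation gives
\[
 |\Psi_1|\le C|e|^{2p-1},\quad|\nabla\Psi_1|\le C|e|^{2p-2}j,\quad|\Psi_2|\le C|e|^{2p},\quad|\nabla\Psi_2|\le C|e|^{2p-1}j .
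\]
Since $\cL a=0$, the field $a$ enters the chain rule only through second derivatives of $\Psi$. These terms are bounded by $C|e|^{2p-1}j|\nabla a|$. Lemma~\ref{lem:convex} thus yields
\[
 \cL\Psi\le\Psi_1\cdot\tilde E+\Psi_2\cdot E'+C|e|^{2p-1}j|\nabla a|\le C_1\|\nabla U(t)\|\Psi+\mdiv F^*+f^*,
\]
where $C_1\le C$, $F^*:=\Psi_1\cdot\tilde F+\Psi_2\cdot F'$, and
\[
 f^*:=|\Psi_1||\tilde f|+|\Psi_2||f'|+|\nabla\Psi_1||\tilde F|+|\nabla\Psi_2||F'|+C|e|^{2p-1}j|\nabla a| .
\]
By \eqref{eq:small}, \eqref{eq:Fdiff} and \eqref{eq:n}, we have $[F^*]_0+\cK(f^*)\le C\delta\varrho^{2p}$. Apply Lemma~\ref{lem:heat}(ii) to $\Psi\exp(-C_1\int_0^t\|\nabla U\|)$. In view of \eqref{eq:U} we obtain
\[
 \varrho^{2p}\le C\varrho_0^{2p}+C\delta\varrho^{2p}.
\]
Hence $\varrho\le C\varrho_0$ for small $\delta$. Now \eqref{eq:wdiff} and \eqref{eq:n} complete the proof.
\end{proof}

\section{Continuation of the solution and passage to measurable data}\label{sec:cont}

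\subsection{Smooth data}

The following local result is proved in Appendix~\ref{sec:aux}.

\begin{lem}\label{lem:local}
Let $\kappa+\nu^{-1}$ be small. Let $u_0\in C^{5/2}_b$ be solenoidal and $d_0\in C^{7/2}_b(\R^3;\bS^2)$. Then \eqref{eq:EL} has a unique solution bounded in $C^{5/2}_b\times C^{7/2}_b$ on an interval $[0,\tau]$, and it is smooth on $(0,\tau)$. The time $\tau$ and the bounds for the derivatives depend on the data only through an upper bound for $\|u_0\|_{5/2}+\|\nabla d_0\|_{5/2}$. If $u_0,\nabla d_0\in B^{5/2}_{2,\infty}$, then $u$ and $\nabla d$ stay bounded in this space on $[0,\tau]$.
\end{lem}

Assume the hypotheses of Theorem~\ref{thm:main}, with $\eps_0$ and $1/\nu_0$ so small that all preceding results apply. With standard mollifiers $\eta_j$, define
\[
 V_j:=V(\cdot+1/j),\qquad a_0^j:=\eta_j*a_0,\qquad d_0^j:=\frac{\eta_j*d_0}{|\eta_j*d_0|}.
\]
The right-hand side of \eqref{eq:V} decreases in $t$. So $V_j$ satisfies \eqref{eq:V} with the same $A$, and its value of $\Theta$ is not larger. Also $[a_0^j]_{\BMO}\le\eps_0$, and
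\[
 (\eta_j*d_0)\cdot a_0^j\ge\eta_j*(d_0\cdot a_0)-C\eps_0\ge4\theta+\Theta .
\]
Thus $d_0^j$ is well defined and has bounded derivatives of all orders. Since $|\eta_j*d_0|\le1$, it satisfies $d_0^j\cdot a_0^j\ge4\theta+\Theta$.

Let $(u_j,d_j)$ be the maximal solution from Lemma~\ref{lem:local} with data $(\nu V_j(0),d_0^j)$. The three quantities $\inf z_j$, $[\nabla d_j]_0$ and $\|w_j\|_X$ depend continuously on $T$, and \eqref{eq:boot} holds for small $T$. Propositions~\ref{prop:angle} and~\ref{prop:grad} improve all three inequalities strictly. Hence \eqref{eq:boot} holds on the whole interval of existence. By Lemma~\ref{lem:high}, the norm $\|u_j(t)\|_{5/2}+\|\nabla d_j(t)\|_{5/2}$ cannot blow up at a positive time. The solution is therefore global, and uniformly in $j$,
\begin{equation}\label{eq:unif}
 z_j\ge3\theta,\quad[\nabla d_j]_0\le K,\quad\|w_j\|_X\le C\nu^{-1/2},\quad\|v_j\|_X+[v_j]_{5/2}\le C .
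\end{equation}

\subsection{Absence of an initial layer}

The bounds \eqref{eq:unif} would still allow the measures $|v_j|^2\rd x\rd t$ to concentrate at $t=0$, which would change the initial data in the limit. For a sequence of nonnegative functions $\phi_j$, put
\[
 \Gamma(\phi):=\lim_{t\downarrow0}\,\limsup_{j\to\infty}\int_0^t\!\!\int\chi\phi_j .
\]

\begin{lem}\label{lem:layer}
For small $\delta$ we have $\Gamma(|v|^2)=0$.
\end{lem}

\begin{proof}
By \eqref{eq:unif}, $\Gamma(|v|^2)$ is finite. By \eqref{eq:U} and \eqref{eq:unif}, $|\nabla U_j|+|U_j||w_j|\le C\omega(\nu t)/t$. So $\Gamma$ vanishes on this sequence, and Lemma~\ref{lem:stokes}(ii) gives
\begin{equation}\label{eq:G1}
 \Gamma(|w|^2)\le C\nu^{-1}\Gamma(|v|^2).
\end{equation}

Fix $k$, let $t\le1$, and write $\cL_j$ for the operator with drift $U_j$. Since $a_0^k$ has bounded derivatives,
\[
 \cL_j|a_j-a_0^k|^2+|\nabla a_j|^2\le C_{k,\nu}t^{-1/2}.
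\]
Integrate against $\chi$, using $|\nabla\chi|+|\Delta\chi|\le C\chi$. Letting $j\to\infty$, $t\to0$ and $k\to\infty$ in this order, we find
\begin{equation}\label{eq:G2}
 \Gamma(|\nabla a|^2)=0,\qquad\lim_{t\downarrow0}\,\limsup_{j\to\infty}\int\chi|a_j(t)-a_0|^2=0 .
\end{equation}

Next let $\Phi:=|d_j-d_0^k|^2/(d_j\cdot a_j-\theta)$. By Lemma~\ref{lem:convex} and the chain rule,
\[
 \cL_j\Phi+\tfrac{\theta^3}4g_j^2\le\Phi_d\cdot E_j+C|\nabla a_j|\bigl(g_j+|\nabla a_j|\bigr)+C_{k,\nu}t^{-1/2}.
\]
Here $|\Phi_d|\le C$ and $|\nabla\Phi_d|\le C(g_j+|\nabla a_j|)+C_k$. We treat $E_j$ as in Proposition~\ref{prop:angle} and obtain, for small $\kappa$,
\[
 \cL_j\Phi+\tfrac{\theta^3}8g_j^2\le\mdiv(\Phi_d\cdot F_j)+C\bigl(|w_j|^2+|\nabla a_j|^2+|\nabla U_j|\bigr)+C_{k,\nu}t^{-1/2}.
\]
Integration against $\chi$ gives
\[
 \Gamma(g^2)\le C\int\chi|d_0-d_0^k|^2+C\,\Gamma(|w|^2).
\]
Let $k\to\infty$ and use \eqref{eq:G1}. Then $\Gamma(|v|^2)\le C\nu^{-1}\Gamma(|v|^2)$, which proves the claim.
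\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By \eqref{eq:unif} and Lemma~\ref{lem:local}, all derivatives of $(u_j,d_j)$ are bounded on compact time intervals in $(0,\infty)$, uniformly in $j$. The same holds for $a_j$ by interior estimates. A subsequence converges locally uniformly with all derivatives. The limit $(u,d)$ is smooth and solves \eqref{eq:EL}, since the kernel of $\bP\mdiv$ is integrable at infinity. By \eqref{eq:G2} and Lemma~\ref{lem:heat}(ii), the limit of $a_j$ is $a$. The bounds \eqref{eq:unif} pass to the limit and give \eqref{eq:bounds} and $[v]_{5/2}\le C$.

To identify the data, test \eqref{eq:d} and \eqref{eq:w} with a Schwartz field $\varphi$. Since $|\nabla\bP\varphi|+|\nabla^2\bP\varphi|\le C_\varphi\chi$, we get for $t\le1$
\[
 |\langle d_j(t)-d_0^j,\varphi\rangle|+|\langle w_j(t),\varphi\rangle|\le C_{\varphi,\nu}\Bigl(t^{1/4}+\int_0^t\!\!\int\chi|v_j|^2\Bigr).
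\]
By Lemma~\ref{lem:layer}, $w(t)\to0$ and $d(t)\to d_0$ in $\mathcal S'$. As $|d(t)|=|d_0|=1$, the second convergence is strong in $L^2_{\rm loc}$. This proves (i).

Proposition~\ref{prop:stab} has constants independent of $C_0$. We fix $C_0$ large enough for it and for \eqref{eq:unif}, and then enlarge $\nu_0$ so that \eqref{eq:bounds} implies \eqref{eq:boot}. This proves (ii).

If $\nabla d_0\in L^2$, then $u_j(0),\nabla d_0^j\in H^3$ and $\mathcal E_j(0)\to\mathcal E(0)$. By Lemma~\ref{lem:local}, $u_j$ and $\nabla d_j$ are bounded in $H^2$ on bounded time intervals. We may therefore test the two equations with $u_j$ and $h_j$. The identity
\[
 \int h\cdot(u\cdot\nabla)d=-\int\bigl((\nabla d)^\top W_{\nabla d}\bigr):\nabla u
\]
gives $\mathcal E_j(t)+\int_0^t\int\mathcal D_j=\mathcal E_j(0)$. For small $\delta$, both $W$ and $\mathcal D$ are nonnegative. Fatou's lemma yields (iii).\qed

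\appendix
\section{Proofs of auxiliary results}\label{sec:aux}

We use two estimates for $0\le t\le1$:
\begin{equation}\label{eq:LP}
\begin{aligned}
 \Bigl\|\int_0^te^{(t-s)\Delta}f\rd s\Bigr\|_{7/2}&\le C\sup_s\|f\|_{3/2},\\
 \Bigl\|\int_0^te^{\nu(t-s)\Delta}\bP\mdiv f\rd s\Bigr\|_{5/2}&\le C\nu^{-1/2}\sup_s\|f\|_{3/2}.
\end{aligned}
\end{equation}
They follow from a Littlewood--Paley decomposition. On the block of frequency $2^k\ge1$, the operators $e^{\tau\Delta}$ and $e^{\tau\Delta}\bP\mdiv$ have norms at most $Ce^{-c\tau4^k}$ and $C2^ke^{-c\tau4^k}$. For the low frequencies one uses that the kernel of $e^{\tau\Delta}\bP\nabla^l$, $l=1,2$, is bounded by
\begin{equation}\label{eq:Oseen}
 C(\sqrt\tau+|x|)^{-3-l},
\end{equation}
see \cite{LR}. The same proof gives \eqref{eq:LP} with $B^s_{2,\infty}$ in place of $C^s_b$.

\subsection{Proof of Lemma~\ref{lem:heat}}

Let $\cT_t$ be the flow of $U$. By \eqref{eq:U}, it preserves volume, is bi-Lipschitz with constant $e^{8A}$, and satisfies $|\cT_sy-y|\le2A\sqrt{\nu s}$. In the corresponding Lagrangian coordinates, $\cL$ becomes $\partial_t-\mdiv(\mathsf A\nabla)$ with the uniformly elliptic matrix $\mathsf A=(\nabla\cT_t)^{-1}(\nabla\cT_t)^{-\top}$. Aronson's bounds \cite{Aro,FS} give, for all $0\le s<t$,
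\begin{equation}\label{eq:Aronson}
\begin{gathered}
 S_{s,t}f(\cT_tx)=\int k(t,x;s,y)f(\cT_sy)\rd y,\\
 C^{-1}e^{-C|x-y|^2/(t-s)}\le(t-s)^{3/2}\,k(t,x;s,y)\le Ce^{-|x-y|^2/(C(t-s))}.
\end{gathered}
\end{equation}

For interior estimates at $(t_0,x_0)$, let $x(t)$ be the trajectory of $U$ through this point and let $\ell^2\le t_0/2$. We use the \emph{moving cylinder} of radius $\ell$, given by
\[
 t=t_0+\ell^2s,\qquad x=x(t)+\ell\xi,\qquad(s,\xi)\in(-1,0]\times B_1 .
\]
There $\ell^2\cL$ is the heat operator with drift $\ell\bigl(U(t,x)-U(t,x(t))\bigr)$. By \eqref{eq:U}, this drift is bounded by $C$ in $C^3(B_1)$.

(i) Let $t=r^2$. For $s\le t/\nu$ we have $t-s\ge t/2$ and $|\cT_sy-y|\le2Ar$. By the upper bound in \eqref{eq:Aronson}, these times contribute at most $C\cC(f)$ to $\cI|f|(t)$. The remaining times contribute at most $\log\nu\,\sup_ss\|f(s)\|$. Thus $\cK(f)\le C\log\nu\,\|f\|_Y$.

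Conversely, extend $f$ by zero beyond $T$, which does not increase the supremum of $\cI|f|$. The lower bound in \eqref{eq:Aronson} gives
\[
 r^{-3}\int_0^{r^2/\nu}\!\!\int_{B_r(x)}|f|\le C\,\cI|f|(r^2,\cT_{r^2}x),
\]
so $\cC(f)\le C\cK(f)$. Apply both estimates to $|f|^2$.

(ii) Let $J$ solve $\cL J=(J\cdot\nabla)U$ with $J(s)=F(s)$. Then $\|J(t)\|\le e^{8A}\|F(s)\|$. Since $U$ is solenoidal, $\cL\mdiv J=0$. The interior gradient estimate on moving cylinders with $\ell^2=(t-s)/2$ yields
\[
 \|S_{s,t}\mdiv F(s)\|=\|\mdiv J(t)\|\le C(t-s)^{-1/2}s^{-1/2}[F]_0 .
\]
The integral of the right-hand side over $0<s<t$ is at most $C[F]_0$. Now apply Duhamel's formula on $[s,t]$ and let $s\to0$. By \eqref{eq:Aronson} and the convergence in $L^1_{\rm loc}$, we have $\limsup_{s\to0}S_{s,t}q(s)\le\operatorname{ess\,sup}q_0$ at each point. The claim follows.

(iii) On moving cylinders with $\ell^2=t_0/2$, apply to $q$ and to $\nabla q$ the interior Schauder estimate for data that are H\"older continuous in space and bounded in time \cite{Bra}. It bounds the $L^\infty_tC^{5/2}_x$-norm of a solution on a smaller cylinder by its supremum and the $L^\infty_tC^{1/2}_x$-norm of the right-hand side.

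(iv) Let $\bar a$ be the mean of $a_0$ over $B_{\sqrt t}(x)$. By \eqref{eq:Aronson} and the John--Nirenberg inequality, $S_{0,s}|a_0-\bar a|^2\le C[a_0]_{\BMO}^2$ on the moving cylinder of radius $\sqrt{t/2}$ at $(t,\cT_tx)$. By Jensen's inequality, $|a(s)-\bar a|^2\le S_{0,s}|a_0-\bar a|^2$. The interior gradient estimate now bounds $[\nabla a]_0$. Finally, the identity $\cL|a-\bar a|^2=-2|\nabla a|^2$ gives $2\cI(|\nabla a|^2)(t)\le S_{0,t}|a_0-\bar a|^2$, which bounds $\cK(|\nabla a|^2)$.\qed

\subsection{Proof of Lemma~\ref{lem:stokes}}

For (iii), scale to $t=1$ and use Duhamel's formula from time $1/2$. The claim follows from \eqref{eq:LP} and the bound $\|U\otimes w\|_{3/2}\le C\sqrt\nu\,\|w\|_{3/2}$ on $[1/2,1]$. No information at $t=0$ is used.

For (i) and (ii) we follow \cite{KT}. Take $\nu t$ as the new time, and divide $H$ and $G$ by $\nu$. This turns $U$ into $V$ and the viscosity into one. In the norms for unit viscosity, $\|w\|_X$ is multiplied by $\sqrt\nu$, and $R$ does not increase. It therefore suffices to treat $\nu=1$. We extend $H$ and $G$ by zero beyond $T$.

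Suppose first that $V=0$. At $t=1$, split Duhamel's integral at $s=1/2$. By \eqref{eq:Oseen}, the first part is at most $C(\cC(H)+[G]_0)$. The second is at most $C\sup_{[1/2,1]}(\|H\|+\|\nabla G\|)$. By scaling, $[w]_0\le CR$.

Next we claim that
\begin{equation}\label{eq:loc}
 \int_0^{r^2}\!\!\int_{B_r(x_0)}|w|^2\le C\int_0^{r^2}\!\!\int\chi\Bigl(\frac{x-x_0}r\Bigr)\bigl(\|H\|_Y|H|+|G|^2\bigr).
\end{equation}
We may take $r=1$ and $x_0=0$. By \eqref{eq:Oseen}, the parts of $H$ and $G$ outside $B_2$ contribute at most $C\int_0^1\int\chi(|H|+|G|)$ to $|w|$ on $B_1$. The square of this is bounded as claimed, since $\int_0^1\int\chi|H|\le C\|H\|_Y$. The part of $G$ in $B_2$ is handled by maximal regularity in $L^2$. The part of $H$ in $B_2$ contributes $\bP\mdiv q$, where
\[
 q(t)=\int_0^te^{(t-s)\Delta}(1_{B_2}H)\rd s .
\]
Splitting this integral at $t/2$ gives $|q|\le C\|H\|_Y$. The energy identity for the heat equation then gives $\int_0^1\int|\nabla q|^2\le C\|H\|_Y\int_0^1\int_{B_2}|H|$. This proves \eqref{eq:loc}.

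Estimate \eqref{eq:loc} implies $\cC(|w|^2)\le CR^2$, and hence (i). For (ii), let $r\le1$ and integrate \eqref{eq:loc} against $r^{-3}\chi(x_0)\rd x_0$, using $\chi*\bigl(r^{-3}\chi(\cdot/r)\bigr)\le C\chi$.

For general $V$, the function $y(t):=\sup_{s\le t}\sqrt s\,\|w(s)\|$ satisfies
\[
 \sqrt t\,\|w(t)\|\le CR+C\sqrt t\int_0^t(t-s)^{-1/2}\,\frac{\omega(s)}s\,y(s)\rd s .
\]
The times $s>(1-\eta)t$ contribute at most $C\sqrt\eta\,y(t)$, which is absorbed for small $\eta$. Hence $y(t)\le CR+C\int_0^t\omega(s)y(s)\rd s/s$, and Gr\"onwall's lemma gives $y\le CR$. It follows that $|V||w|\le CR\,\omega(t)/t$ and $\|V\otimes w\|_Y\le CR$. We can now include the terms with $V$ in $H$ and apply the previous case.\qed

\subsection{Proof of Lemma~\ref{lem:local}}

We extend the director equation off the sphere as
\[
 \partial_td+(u\cdot\nabla)d-\Delta d=|\nabla d|^2d+(|d|^2I-d\otimes d)\bigl(h-\Delta d+M(\nabla u)d\bigr).
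\]
Then $q=|d|^2-1$ solves $\partial_tq+u\cdot\nabla q-\Delta q=2|\nabla d|^2q$, so the constraint is preserved.

Let $\eps>0$ be small. By \eqref{eq:scaling} we may assume $\|\nabla d_0\|_{5/2}+\nu^{1/4}\|u_0\|_{5/2}\le\eps^2$. Consider the Duhamel map on the ball
\[
 \sup_{0\le t\le1}\bigl(\|d-e^{t\Delta}d_0\|_{7/2}+\nu^{1/4}\|u\|_{5/2}\bigr)\le\eps .
\]
The right-hand side of the director equation consists of $c(d)\nabla u$, $\kappa c(d)\nabla^2d$, and terms quadratic in $(u,\nabla d)$. The stress consists of $c(d)\nabla u$, $c(d)\nabla^2d$, and quadratic terms. By \eqref{eq:LP}, the map has Lipschitz constant at most
\[
 \gamma:=C(\eps+\kappa+\nu^{-1/4}),
\]
and it maps the ball into the concentric ball of radius $\gamma\eps$. For $\gamma\le1/2$ it has a unique fixed point. Any solution bounded in the stated norms lies in such a ball after a further rescaling, which gives uniqueness.

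For small $\zeta\in\R^3$, the pair $(u,d)(t,x+t\zeta)$ lies in the same ball. It solves the same system with the additional terms $\bP\mdiv(u\otimes\zeta)$ and $(\zeta\cdot\nabla)d$. The modified map is a contraction and is polynomial in $(u,d,\zeta)$, so its fixed point depends smoothly on $\zeta$. Differentiating at $\zeta=0$ bounds $t^k\nabla^k(u,d)$ for every $k$. Time derivatives are then bounded by the equations.

Finally, $C^{5/2}_b$ acts by multiplication on $B^{3/2}_{2,\infty}$. For the $n$-th Picard iterate let
\[
 Z_n:=\sup_{0\le t\le1}\bigl(\|\nabla d\|_{B^{5/2}_{2,\infty}}+\nu^{1/4}\|u\|_{B^{5/2}_{2,\infty}}\bigr),
\]
starting from the linear evolution of the data. The version of \eqref{eq:LP} in $B^s_{2,\infty}$ gives $Z_{n+1}\le Z_0+\gamma Z_n$. Thus $Z_n\le2Z_0$, and this bound passes to the limit.\qed

\begin{thebibliography}{99}

\bibitem{Aro} D.~G. Aronson, \emph{Bounds for the fundamental solution of a parabolic equation}, Bull. Amer. Math. Soc. 73 (1967).

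\bibitem{BBHR} T.~Binz, F.~Brandt, M.~Hieber and A.~Roy, \emph{Interaction of liquid crystals with a rigid body}, arXiv:2310.17175.

\bibitem{Bra} A.~Brandt, \emph{Interior Schauder estimates for parabolic differential- (or difference-) equations via the maximum principle}, Israel J. Math. 7 (1969).

\bibitem{BN} F.~Brandt and V.~Nguyen, \emph{Existence of global weak solutions for a simplified Ericksen--Leslie fluid interacting with a rigid body}, arXiv:2611.20677.

\bibitem{Choi} H.~I. Choi, \emph{On the Liouville theorem for harmonic maps}, Proc. Amer. Math. Soc. 85 (1982).

\bibitem{Eri} J.~L. Ericksen, \emph{Hydrostatic theory of liquid crystals}, Arch. Ration. Mech. Anal. 9 (1962).

\bibitem{FS} E.~B. Fabes and D.~W. Stroock, \emph{A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash}, Arch. Ration. Mech. Anal. 96 (1986).

\bibitem{HLW} M.~Hieber, J.~Li and M.~Wilke, \emph{Nematic liquid crystals: Ericksen--Leslie theory with general stress tensors}, arXiv:2505.11898.

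\bibitem{HM} M.-C. Hong and Y.~Mei, \emph{Well-posedness of the Ericksen--Leslie system for the Oseen--Frank model in $L^3_{\rm uloc}(\R^3)$}, arXiv:1703.02214.

\bibitem{HLLW} T.~Huang, F.~Lin, C.~Liu and C.~Wang, \emph{Finite time singularity of the nematic liquid crystal flows in dimension three}, Arch. Ration. Mech. Anal. 221 (2016).

\bibitem{JK} W.~J\"ager and H.~Kaul, \emph{Uniqueness and stability of harmonic maps and their Jacobi fields}, Manuscripta Math. 28 (1979).

\bibitem{Jost} J.~Jost, \emph{Ein Existenzbeweis f\"ur harmonische Abbildungen, die ein Dirichletproblem l\"osen, mittels der Methode des W\"armeflusses}, Manuscripta Math. 34 (1981).

\bibitem{Kato} T.~Kato, \emph{Strong $L^p$-solutions of the Navier--Stokes equation in $\R^m$, with applications to weak solutions}, Math. Z. 187 (1984).

\bibitem{Ken} W.~S. Kendall, \emph{Convexity and the hemisphere}, J. London Math. Soc. 43 (1991).

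\bibitem{KL} H.~Koch and T.~Lamm, \emph{Geometric flows with rough initial data}, Asian J. Math. 16 (2012).

\bibitem{KT} H.~Koch and D.~Tataru, \emph{Well-posedness for the Navier--Stokes equations}, Adv. Math. 157 (2001).

\bibitem{LLZ} Z.~Lei, D.~Li and X.~Zhang, \emph{Remarks of global wellposedness of liquid crystal flows and heat flows of harmonic maps in two dimensions}, arXiv:1205.1269.

\bibitem{LR} P.~G. Lemari\'e-Rieusset, \emph{Recent developments in the Navier--Stokes problem}, Chapman \& Hall/CRC, 2002.

\bibitem{Les} F.~M. Leslie, \emph{Some constitutive equations for liquid crystals}, Arch. Ration. Mech. Anal. 28 (1968).

\bibitem{LMZ} J.~Li, Y.~Mei and R.~Zhang, \emph{Global strong solution of the 3D inhomogeneous liquid crystal flows with density-dependent viscosity and large velocity}, arXiv:2410.11881.

\bibitem{Lin} F.-H. Lin, \emph{Nonlinear theory of defects in nematic liquid crystals; phase transition and flow phenomena}, Comm. Pure Appl. Math. 42 (1989).

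\bibitem{LL} F.-H. Lin and C.~Liu, \emph{Nonparabolic dissipative systems modeling the flow of liquid crystals}, Comm. Pure Appl. Math. 48 (1995).

\bibitem{LW} F.~Lin and C.~Wang, \emph{Global existence of weak solutions of the nematic liquid crystal flow in dimension three}, Comm. Pure Appl. Math. 69 (2016).

\bibitem{Wang} C.~Wang, \emph{Well-posedness for the heat flow of harmonic maps and the liquid crystal flow with rough initial data}, Arch. Ration. Mech. Anal. 200 (2011).

\bibitem{WZZ} W.~Wang, P.~Zhang and Z.~Zhang, \emph{Well-posedness of the Ericksen--Leslie system}, Arch. Ration. Mech. Anal. 210 (2013).

\bibitem{WXL} H.~Wu, X.~Xu and C.~Liu, \emph{On the general Ericksen--Leslie system: Parodi's relation, well-posedness and stability}, Arch. Ration. Mech. Anal. 208 (2013).

\end{thebibliography}

\end{document}
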